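\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\EE}{\mathbb E}
\newcommand{\Mnn}{\mathbb M^{n\times n}_{sym}}
\newcommand{\MD}{\mathbb M^{n\times n}_D}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\hn}{\mathcal H^{n-1}}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
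\newcommand{\ol}{\overline}
\newcommand{\dual}[2]{\langle #1\,|\,#2\rangle}

\title[Uniqueness in perfect plasticity]{Uniqueness of quasistatic evolutions in perfect plasticity under imperfections and vibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In Prandtl-Reuss plasticity the data determine the stress, but in general not the displacement or the plastic strain. We prove, in every dimension $n\ge2$ and for every bounded convex deviatoric yield set, that arbitrarily small perturbations remove this indeterminacy. The body forces for which uniqueness fails form a set of infinite codimension. Uniqueness holds also for a generic time-independent imperfection of the yield set. Under a small random body force, the displacements given by the incremental problems converge at an algebraic rate. Finally, we construct an explicit vibration of the boundary, with finitely many modes, which makes the problem well posed for all data that are Lipschitz continuous in time.
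\end{abstract}
\maketitle

{\small
\noindent{\bf Keywords:} perfect plasticity, quasistatic evolution, generic uniqueness, incremental problems, monotone operators, dither.

\noindent{\bf 2020 Mathematics Subject Classification:} 74C05 (74H25, 47H05, 47J40, 35Q74)
}
\tableofcontents

\section{Introduction}

This paper is concerned with the uniqueness of the displacement in small strain perfect plasticity. A body $\Om\subset\Rn$ is subject to a body force $f(t)$, to a prescribed displacement $w(t)$ on a part $\Ga_0$ of its boundary, and to a traction $g(t)$ on the remaining part $\Ga_1$. Starting from a given initial state, the displacement $u$, the elastic strain $e$, the plastic strain $p$, and the stress $\sigma$ evolve according to the following conditions:
\begin{itemize}
\item[(cf1)] kinematics: $Eu=e+p$, where $Eu$ is the symmetric gradient of $u$;
\item[(cf2)] elasticity and equilibrium: $\sigma=\C e$ and $-\div\sigma=f$;
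\item[(cf3)] yield condition and flow rule: $\sigma_D\in K$ and $\dot p\in N_K(\sigma_D)$.
\end{itemize}
Here $\sigma_D$ is the trace free part of $\sigma$, the yield set $K$ is a compact convex set of trace free matrices, and $N_K$ is its normal cone.

Existence with $u(t)\in BD(\Om)$ goes back to Suquet \cite{Suq}. Dal Maso, DeSimone, and Mora \cite{DDM} obtained the solutions as limits of incremental minimum problems. They also proved that the solutions are absolutely continuous in time and that the stress is unique. The displacement and the plastic strain need not be unique (see \cite{Suq}, \cite{FGM3}, and Remark~\ref{r:vertex} below). For this reason the convergence theorem of \cite{DDM} holds only along a subsequence, and gives no error estimate for the displacement.

Much more is now known about the stress (see, e.g., \cite{Dem} and \cite{BGM}). As far as we know, the uniqueness results for the displacement concern only special situations. Francfort, Giacomini, and Marigo \cite{FGM2} treat the bi-axial test, where the stress is explicit. Babadjian and Francfort \cite{BF1}, \cite{BF2} study the static scalar problem in the plane by means of characteristics.

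Our aim is to show that, in the whole setting of \cite{DDM}, nonuniqueness is unstable. No regularity or strict convexity of $K$ is needed, and no spatial regularity of the solutions.

The first result (Theorem~\ref{t:codim}) states that nonuniqueness has \emph{infinite codimension}. Fix all data except the body force, and let the latter vary in a separable Banach space, which may consist of smooth functions. For every $m$, the forces with more than one evolution lie on countably many Lipschitz surfaces of codimension $m$. In particular they form a meagre set, which is null for every nondegenerate Gaussian measure. For all other safe loads the whole sequence of incremental solutions converges.

One can also keep the loads fixed and perturb the material. For the von Mises criterion with a variable yield stress $R(x)$, uniqueness holds for all $R$ outside countably many Lipschitz hypersurfaces. For an arbitrary $K$, for instance that of Tresca, the same is true for a variable translation of the yield set (Theorem~\ref{t:material}).

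The second result is quantitative (Theorem~\ref{t:rate}). If a small random body force is added to the load, the incremental scheme with time step $\tau$ approximates each Fourier coefficient of $u(t)$ with mean error $O(\tau^{1/2})$. The mean error in $L^1(\Om)$ is bounded by an explicit power of $\tau$.

In these statements the exceptional perturbations depend on the data, and the perturbations act inside the body. The third result (Theorem~\ref{t:vib}) has neither restriction. We add to the boundary data a small multiple of one explicit H\"older continuous vibration, made of six modes if $n=2$ and of fifteen if $n=3$. Then, for \emph{every} yield set and \emph{all} data which are Lipschitz in time and satisfy the safe-load condition, there is a unique evolution. It depends continuously on the data and is the limit of the whole incremental scheme. Since the vibration is only H\"older continuous, the solution is defined by continuous extension from regular inputs, as is customary for hysteresis operators \cite{KP}. The content of the theorem is that this extension is single valued. A vibration with small Lipschitz constant cannot have this effect (Remark~\ref{r:vertex}).

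The first two results start from the monotonicity of the map from the history of the load to the history of the velocity, which is a form of Drucker's stability postulate. The size of the set where a monotone operator is multivalued was studied in \cite{Zaj} and \cite{AA}, and Lemma~\ref{l:mono} is a version of those results. Generic uniqueness by linear perturbation is classical for minimum problems (see, e.g., \cite{Man}). The infinite codimension comes from a feature of the evolution problem: one can switch from one solution to another at any time, so that two solutions generate an infinite dimensional family.

The proof of the third result compares the stresses at neighbouring times. Under a fast circular vibration, this shows that the difference of two plastic strain rates is almost orthogonal to the velocity of the vibrating stress. We choose the modes so that these orthogonality conditions, taken at several scales, confine the difference to a set of codimension two. A symmetric gradient cannot be concentrated on such a set. The use of fast oscillations is reminiscent of dither in control theory \cite{ZS} and of regularization by irregular paths \cite{CG}. The mechanism was suggested by the fact that the local time of a reflected Brownian motion does not charge corners \cite{RW}. No result of these three papers is used.

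\section{Notation and preliminary results}

The notation is that of \cite{DDM}, whose statements are quoted with the numbering of the arXiv version. We write $\|\cdot\|_r$ for the $L^r$ norm, $\|\cdot\|_1$ also for the total variation of a measure, and $\dual\cdot\cdot$ for all duality products. The value of the constant $C$ may change from line to line.

\subsection{Mechanical preliminaries}{\ }

\medskip\noindent{\bf The body.}
Let $n\ge2$ and let $\Om\subset\Rn$ be a bounded connected open set of class $C^2$, with outer normal $\nu$. Its boundary consists of two disjoint relatively open sets $\Ga_0\ne\emptyset$ and $\Ga_1$, and of their common relative boundary, which is empty or a $C^2$ manifold of dimension $n-2$.

The elasticity tensor $\C$ is a symmetric positive definite operator on $\Mnn$, which preserves $\R I$ and the space $\MD$ of trace free matrices. We set $\A:=\C^{-1}$ and $\QQ(e):=\frac12\dual{\C e}{e}$. The set $K\subset\MD$ is a compact convex neighbourhood of $0$, with support function $H$. For $q\in M_b(\Om\cup\Ga_0;\MD)$ we denote by $H(q)$ the measure $H(q/|q|)|q|$, and by $\HH(q)$ its mass.

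\medskip\noindent{\bf Admissible fields.}
For $w\in H^1(\Rn;\Rn)$, let $A(w)$ be the set of all $(u,e,p)$ in $BD(\Om)\times L^2(\Om;\Mnn)\times M_b(\Om\cup\Ga_0;\MD)$ such that
$$
Eu=e+p\ \text{ in }\Om,\qquad p=(w-u)\odot\nu\,\hn\ \text{ on }\Ga_0 .
$$
This relation is preserved under weak or weak$^*$ convergence of $u$, $e$, $p$, $w$ \cite[Lemma~2.1]{DDM}. By the embedding and trace theorems for $BD$ (see \cite{Tem} and \cite[Section~2]{DDM}),
\begin{equation}\label{korn}
\|v\|_{BD}+\|v\|_{n/(n-1)}\le C(\|\eta\|_1+\|q\|_1)\qquad\text{for }(v,\eta,q)\in A(0).
\end{equation}

Let $\Sigma$ be the space of all $\sigma\in L^2(\Om;\Mnn)$ with $\div\sigma\in L^n$ and $\sigma_D\in L^\infty$, and let $\K:=\{\sigma\in\Sigma:\sigma_D\in K\text{ a.e.}\}$. By \cite[Proposition~2.5]{KT} and the closed graph theorem,
\begin{equation}\label{Lr}
\|\sigma\|_r\le C_r(\|\sigma\|_2+\|\div\sigma\|_n+\|\sigma_D\|_\infty)\qquad\text{for }r<\infty .
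\end{equation}
A \emph{load} is a pair $\LL=(f,g)\in L^n(\Om;\Rn)\times L^\infty(\Ga_1;\Rn)$, acting by $\dual\LL v:=\dual fv+\dual gv_{\Ga_1}$. We say that $\sigma\in\Sigma$ \emph{balances} $\LL$ if $-\div\sigma=f$ in $\Om$ and $\sigma\nu=g$ on $\Ga_1$.

\medskip\noindent{\bf The data.}
The data $\D$ consist of the following objects:
\begin{itemize}
\item absolutely continuous functions $w(t)$ and $\LL(t)=(f(t),g(t))$ on $[0,T]$, with values in the spaces above;
\item an initial state $(u_0,e_0,p_0)\in A(w(0))$ such that $\C e_0\in\K$ balances $\LL(0)$;
\item a stress $\varrho(t)$ balancing $\LL(t)$, with $\varrho$ and $\varrho_D$ absolutely continuous in $L^2$ and $L^\infty$, such that $\varrho_D(t)+\xi\in K$ a.e.\ for all $\xi\in\MD$ with $|\xi|\le\alpha$.
\end{itemize}
The last requirement, with $\alpha>0$, is the \emph{safe-load condition}. The data are called \emph{Lipschitz} if $w$, $\LL$, $\varrho$, $\varrho_D$ are Lipschitz continuous in time.

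\subsection{Stress and strain}
We use the following facts from \cite[Section~2.3 and Lemma~3.2]{DDM}. For $\sigma\in\Sigma$ and $(v,\eta,q)\in A(0)$ there is a measure $[\sigma_D:q]$ on $\Om\cup\Ga_0$, bilinear in $\sigma$ and $q$, whose mass is denoted by $\dual{\sigma_D}q$. It is the usual product if $\sigma$ is continuous on $\ol\Om$, and $[\chi\sigma_D:q]=\chi[\sigma_D:q]$ for $\chi\in C^1(\ol\Om)$. Moreover
\begin{gather}
|[\sigma_D:q]|\le\|\sigma_D\|_\infty|q|,\qquad [\sigma_D:q]\le H(q)\ \text{ if }\sigma\in\K,\label{Hge}\\
\HH(q)-\dual{\varrho_D(t)}q\ge\alpha\|q\|_1 .\label{safe}
\end{gather}
If $\sigma$ balances $\LL$ and $\chi\in C^1(\ol\Om)$, then
\begin{equation}\label{parts}
\dual{[\sigma_D:q]}\chi+\dual\sigma{\chi\eta+v\odot\nabla\chi}=\dual\LL{\chi v}.
\end{equation}

\subsection{Exact and approximate evolutions}

\begin{definition}\label{d:evol}
Let $\delta\ge0$. A \emph{$\delta$-evolution} is an absolutely continuous function $t\mapsto(u(t),e(t),p(t))$, with values in $BD\times L^2\times M_b$ and starting from $(u_0,e_0,p_0)$, which satisfies the following conditions:
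\begin{itemize}
\item[(ev1)] for every $t$ we have $(u(t),e(t),p(t))\in A(w(t))$, and $\sigma(t):=\C e(t)$ belongs to $\K$ and balances $\LL(t)$;
\item[(ev2)] $\int_0^T\gamma(t,t)\,dt\le\delta$, where $\gamma(t,s):=\HH(\dot p(t))-\dual{\sigma_D(s)}{\dot p(t)}$.
\end{itemize}
A $0$-evolution is called a \emph{quasistatic evolution}.
\end{definition}

The derivatives $\dot u$ and $\dot p$ are taken in the weak$^*$ sense. If $v:=u-w$ and $\eta:=e-Ew$, then $(\dot v,\dot\eta,\dot p)\in A(0)$ for a.e.\ $t$ \cite[Lemma~5.5]{DDM}. By \eqref{Hge}, $\gamma(t,s)$ is the mass of the nonnegative measure $H(\dot p(t))-[\sigma_D(s):\dot p(t)]$.

The definition does not involve $\varrho$. Under the safe-load condition, for $\delta=0$ it is equivalent to the energetic definition, by \cite[Theorem~6.1]{DDM}.

Consider subdivisions $0=t^0_k<\dots<t^k_k=T$ whose largest step $\tau_k$ tends to $0$. Starting from the initial state, let $(u^i_k,e^i_k,p^i_k)$ be any solution of
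\begin{equation}\label{incr}
\min_{(u,e,p)\in A(w(t^i_k))}\{\QQ(e)+\HH(p-p^{i-1}_k)-\dual{\LL(t^i_k)}u\}.
\end{equation}
The \emph{incremental solution} $(u_k,e_k,p_k)$ takes this value on $[t^i_k,t^{i+1}_k)$. The next statement collects Theorems~3.3, 4.5, 4.8, 5.2 and Remark~5.8 of \cite{DDM}, together with the proof of Theorem~4.5 there.

\begin{theorem}\label{t:DDM}
Problems \eqref{incr} have solutions, and $\|e_k(t)\|_2$ is bounded uniformly in $k$ and $t$. Every subsequence has a further subsequence along which, for every $t$,
\begin{equation}\label{conv}
u_k(t)\wto u(t)\ \text{and}\ p_k(t)\wto p(t)\ \text{weakly}^*,\qquad e_k(t)\to e(t)\ \text{in }L^2,
\end{equation}
where $(u,e,p)$ is a quasistatic evolution. If the data are Lipschitz, so is every quasistatic evolution. These bounds depend on the data only through their norms and through $\alpha$.
\end{theorem}

\begin{lemma}\label{l:comp}
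Consider two $\delta$-evolutions, possibly with different data. For a.e.\ $t$,
\begin{gather}
\dual{(\sigma_1-\sigma_2)_D}{\dot p_1-\dot p_2}\ge-\gamma_1(t,t)-\gamma_2(t,t),\label{comp1}\\
\dual{\sigma_1-\sigma_2}{\dot\eta_1-\dot\eta_2}\le\dual{\LL_1-\LL_2}{\dot v_1-\dot v_2}+\gamma_1(t,t)+\gamma_2(t,t).\label{comp2}
\end{gather}
If $\delta=0$ and the data differ only in the body force, then for every $t$
\begin{equation}\label{mono}
\int_0^t\dual{f_1-f_2}{\dot u_1-\dot u_2}\,ds\ge\QQ(e_1(t)-e_2(t)).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Hge} we have $\dual{(\sigma_1-\sigma_2)_D}{\dot p_1}\ge-\gamma_1(t,t)$. Exchanging the indices and adding gives \eqref{comp1}. Then \eqref{parts} with $\chi=1$ gives \eqref{comp2}, and \eqref{mono} follows by integration.
\end{proof}

In the next lemma we omit the index $k$ and write $\Delta$ for the increment from step $i-1$ to step $i$.

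\begin{lemma}\label{l:discr}
The stress $\sigma^i:=\C e^i$ belongs to $\K$, balances $\LL(t^i)$, and satisfies
\begin{equation}\label{dflow}
\HH(\Delta p)=\dual{\sigma^i_D}{\Delta p}.
\end{equation}
The piecewise affine interpolation of $(u^i,e^i,p^i)$ satisfies {\rm(ev1)} for the interpolated data, and
\begin{equation}\label{ddef}
0\le\gamma(t,t)\le\dual{\Delta\sigma_D}{\Delta p}/\Delta t\qquad\text{on }(t^{i-1},t^i).
\end{equation}
\end{lemma}

\begin{proof}
By the triangle inequality the minimizer remains a minimizer if $p^{i-1}$ is replaced by $p^i$. Hence $\sigma^i\in\K$ balances $\LL(t^i)$, by \cite[Theorem~3.6]{DDM}. Differentiating the functional in \eqref{incr} in the direction $(\Delta v,\Delta\eta,\Delta p)\in A(0)$, we get
$$
\dual{\sigma^i}{\Delta\eta}+\HH(\Delta p)=\dual{\LL(t^i)}{\Delta v}.
$$
By \eqref{parts} this is \eqref{dflow}. Condition (ev1) follows by convexity. Finally, \eqref{dflow} gives $\gamma(t,t)=(t^i-t)(\Delta t)^{-2}\dual{\Delta\sigma_D}{\Delta p}$.
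\end{proof}

\section{Generic uniqueness}

A \emph{Lipschitz surface of codimension $m$} in a Banach space $X$ is a set of the form $\{y+F(y):y\in Y\}$, where $X=Y\oplus Z$, the subspace $Y$ is closed, $\dim Z=m$, and $F\colon Y\to Z$ is Lipschitz. For $m=1$ we call it a hypersurface.

\subsection{Perturbations of the body force}
We first check that small perturbations preserve existence.

\begin{lemma}\label{l:open}
Let $\varphi\in W^{1,1}(0,T;L^n(\Om;\Rn))$ with $\varphi(0)=0$. If $\int_0^T\|\dot\varphi\|_n\,dt$ is small enough, then $(f+\varphi,g)$ satisfies the safe-load condition with constant $\alpha/2$.
\end{lemma}

\begin{proof}
Let $\psi\in L^n(\Om;\Rn)$. By \eqref{korn}, $|\dual\psi v|\le C\|\psi\|_n\|Ev\|_1$ for all $v\in H^1(\Om;\Rn)$ vanishing on $\Ga_0$. By the Hahn-Banach theorem there is a stress $\xi[\psi]$ which balances $(\psi,0)$ and satisfies $\|\xi[\psi]\|_\infty\le C\|\psi\|_n$. Approximating by simple functions, we write $\dot\varphi(t)=\sum_j\theta_j(t)\psi_j$, with $\sum_j\|\theta_j\|_1\|\psi_j\|_n\le2\int_0^T\|\dot\varphi\|_n\,dt$. It is then enough to add $\sum_j\xi[\psi_j]\int_0^t\theta_j\,ds$ to $\varrho(t)$.
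\end{proof}

Let $X$ be a separable Banach space, continuously embedded in the space of all $\varphi\in W^{1,1}(0,T;L^n(\Om;\Rn))$ with $\varphi(0)=0$. We assume that no nonzero element of $L^1(0,T;L^{n/(n-1)}(\Om;\Rn))$ annihilates $X$. This holds if $X$ contains all test functions, or all polynomials in $(t,x)$ which vanish at $t=0$.

\begin{theorem}\label{t:codim}
Fix the data $\D$. Let $\mathcal N$ be the set of all $\varphi\in X$ for which there is more than one quasistatic evolution with body force $f+\varphi$. Then, for every $m\ge1$, the set $\mathcal N$ is covered by countably many Lipschitz surfaces of codimension $m$.

If $\varphi\notin\mathcal N$ and $(f+\varphi,g)$ satisfies the safe-load condition, as it does for small $\varphi$, then there is exactly one evolution and \eqref{conv} holds for the whole sequence.
\end{theorem}

\begin{proof}
Let $\mathcal M(\varphi)$ be the set of the velocities $\dot u$ of the quasistatic evolutions with body force $f+\varphi$. By our assumption on $X$, it can be regarded as a subset of $X^*$. By \eqref{mono} the operator $\mathcal M$ is monotone, and all evolutions with the same $\varphi$ have the same stress. For a given stress, condition (ev2) is convex in $\dot p$. Hence $\mathcal M(\varphi)$ is convex.

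Let $\varphi\in\mathcal N$, and let $(u_1,e,p_1)$ and $(u_2,e,p_2)$ be distinct evolutions. Put $z:=u_2-u_1$ and $q:=p_2-p_1$. Then $(z(t),0,q(t))\in A(0)$ for every $t$, and $z$ is not identically zero. For $s\in[0,T]$ consider
$$
t\mapsto\big(u_1(t)+z(\min\{t,s\}),\ e(t),\ p_1(t)+q(\min\{t,s\})\big).
$$
This function satisfies (ev1). Its plastic strain rate is $\dot p_2$ before $s$ and $\dot p_1$ after $s$, so it is a quasistatic evolution. Therefore $\dot u_1+1_{[0,s]}\dot z\in\mathcal M(\varphi)$ for every $s$.

Since $\dot z\neq0$ on a set of positive measure, there are infinitely many disjoint intervals on each of which $\dot z$ is not a.e.\ zero. Thus $\mathcal M(\varphi)$ is infinite dimensional, and the first assertion follows from Lemma~\ref{l:mono}. The second follows from Theorem~\ref{t:DDM} and Lemma~\ref{l:open}.
\end{proof}

\begin{remark}\label{r:null}
Lipschitz surfaces are closed and nowhere dense, so $\mathcal N$ is meagre. Given a nondegenerate Gaussian measure on $X$, the spaces $Z$ in Lemma~\ref{l:mono} can be chosen in its Cameron-Martin space. Each surface meets every translate of $Z$ in one point, so $\mathcal N$ is null by Fubini's theorem.
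\end{remark}

\subsection{Imperfections of the material}
We now fix $w$, $\LL$, and the initial state, and replace $K$ by $R(x)K+\zeta(x)$, with $0<R\in C^1(\ol\Om)$ and $\zeta\in C^1(\ol\Om;\MD)$. In the definition of quasistatic evolution, the condition $\sigma\in\K$ becomes $(\sigma-\zeta)/R\in\K$, and (ev2) becomes
\begin{equation}\label{hetflow}
\dual{\sigma_D}{\dot p}=\dual R{H(\dot p)}+\dual\zeta{\dot p}\qquad\text{for a.e.\ }t.
\end{equation}
For the existence theory with variable yield sets we refer to \cite{Sol} and \cite{FG}.

\begin{theorem}\label{t:material}
{\rm(a)} Fix $R$. Let $X$ be a separable Banach space, continuously embedded in $C^1(\ol\Om;\MD)$ and dense in $C(\ol\Om;\MD)$. For all $\zeta\in X$ outside countably many Lipschitz hypersurfaces there is at most one quasistatic evolution.

{\rm(b)} Fix $\zeta$ and suppose that $\partial K$ is of class $C^1$. Let $X$ be a separable Banach space, continuously embedded in $C^1(\ol\Om)$ and dense in $C(\ol\Om)$. For all positive $R\in X$ outside countably many Lipschitz hypersurfaces there is at most one quasistatic evolution.
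\end{theorem}

\begin{proof}
By \eqref{Lr}, $\Sigma$ is stable under multiplication by $C^1$ functions. Hence \eqref{Hge} gives $[\sigma_D:q]\le R\,H(q)+\zeta:q$ whenever $(\sigma-\zeta)/R\in\K$. Arguing as in Lemma~\ref{l:comp}, for two evolutions with parameters $(R_1,\zeta_1)$ and $(R_2,\zeta_2)$ we obtain
$$
\QQ(e_1(t)-e_2(t))+\int_0^t\big\{\dual{R_1-R_2}{H(\dot p_1)-H(\dot p_2)}+\dual{\zeta_1-\zeta_2}{\dot p_1-\dot p_2}\big\}\,ds\le0 .
$$
In particular, for given parameters the stress is unique, and the evolutions form a convex set. By \eqref{korn} it remains to prove the uniqueness of $p$.

In case (a), the operator which associates with $\zeta$ the functionals $\psi\mapsto-\int_0^t\dual\psi{\dot p}\,ds$ is monotone. It remains monotone if its values are replaced by their convex hulls. We apply Lemma~\ref{l:mono} with $m=1$ for each rational $t$. Outside countably many Lipschitz hypersurfaces, $p(t)$ is then unique for all rational $t$, and hence for all $t$.

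In case (b), the same argument applies to $\psi\mapsto-\int_0^t\dual\psi{H(\dot p)}\,ds$. Outside the exceptional set, any two evolutions have the same measure $H(\dot p(t))$ for a.e.\ $t$. We apply this to two evolutions and to their average. The densities $\xi_1$, $\xi_2$ of $\dot p_1(t)$, $\dot p_2(t)$ with respect to $|\dot p_1(t)|+|\dot p_2(t)|$ then satisfy
$$
H(\xi_1)=H(\xi_2)=\tfrac12H(\xi_1+\xi_2)
$$
almost everywhere. A point of $K$ at which $H(\xi_1+\xi_2)$ is attained has both $\xi_1$ and $\xi_2$ in its normal cone. This cone is a half-line, so $\xi_1=\xi_2$.
\end{proof}

\section{Rate of convergence of the approximate solutions}

Let the data be Lipschitz. Fix a cube containing the $1$-neighbourhood of $\ol\Om$. Let $(\psi_j)$ be the real trigonometric orthonormal basis of $\Rn$-valued functions on this cube, and let $\xi_j$ be the frequency vector of $\psi_j$. For $m>n$ and $\e>0$ we set
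$$
c_j:=\e(1+|\xi_j|)^{-m},\qquad f_\omega(t):=f(t)+t\sum_j\omega_j\psi_j,
$$
where the $\omega_j$ are independent and uniformly distributed in $[-c_j,c_j]$. The perturbation is of class $C^l$ for $l<m-n$. We denote by $\EE$ the outer expectation, so that the minimizers in \eqref{incr} can be chosen arbitrarily.

\begin{theorem}\label{t:rate}
There exist $\e_0\in(0,1)$ and $C>0$ with the following property. If $0<\e\le\e_0$, then almost surely there is exactly one quasistatic evolution with body force $f_\omega$. Moreover, for all $t$, $k$, and $j$,
\begin{gather}
\EE\,|\dual{\psi_j}{u_k(t)-u(t)}|\le C(\tau_k/c_j)^{1/2},\label{rate1}\\
\EE\,\|u_k(t)-u(t)\|_1\le C(\tau_k/\e)^{1/(2n+m+2)}.\label{rate2}
\end{gather}
\end{theorem}

\begin{proof}
Let $B_l:=\prod_j[-lc_j,lc_j]$, with the $\ell^1$ metric. We add $t\sum_j\omega_j\xi[\psi_j]$ to $\varrho$, as in Lemma~\ref{l:open}. For small $\e_0$ the perturbed data are Lipschitz and satisfy the safe-load condition, uniformly for $\omega\in B_3$. We still write $\varrho$ for the safe stress.

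\smallskip\noindent\emph{Step 1: the discrete solutions are Lipschitz.}
The stress $\sigma^i-\varrho(t^i)$ balances the zero load and is bounded in $L^2$. By \eqref{safe}, \eqref{dflow}, and \eqref{parts},
$$
\tfrac\alpha2\|\Delta p\|_1\le-\dual{\sigma^i-\varrho(t^i)}{\Delta\eta}\le C\|\Delta\eta\|_2 .
$$
Since $\dual{\Delta\sigma_D}{\Delta p}\ge0$, formula \eqref{parts} also gives
$$
\dual{\Delta\sigma-\Delta\varrho}{\Delta\eta}\le\dual{\Delta\varrho_D}{\Delta p}\le C\Delta t\,\|\Delta\eta\|_2 .
$$
As $\|\Delta\sigma-\Delta\varrho-\C\Delta\eta\|_2\le C\Delta t$, we obtain $\|\Delta\eta\|_2+\|\Delta p\|_1\le C\Delta t$. Thus the piecewise affine interpolations $(\hat v,\hat\eta,\hat p)$ are uniformly Lipschitz. By \eqref{parts} we have $\dual{\Delta\sigma_D}{\Delta p}\le C(\Delta t)^2$, so \eqref{ddef} gives $\gamma(t,t)\le C\tau_k$.

\smallskip\noindent\emph{Step 2: uniqueness.}
For each $\omega\in B_3$ choose an evolution $u^\omega$, and put
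$$
G_j(\omega,t):=\int_0^ts\,\dual{\psi_j}{\dot u^\omega(s)-\dot w(s)}\,ds .
$$
Then $|G_j|\le Ct^2$, and \eqref{mono} reads
\begin{equation}\label{monoG}
\sum_i(\omega_i-\omega'_i)\big(G_i(\omega,t)-G_i(\omega',t)\big)\ge0 .
\end{equation}
Let ${\bf e}_j$ be the $j$-th coordinate vector. By \eqref{monoG}, $G_j$ is nondecreasing in $\omega_j$. For $\omega\in B_2$ we can therefore define $G^\pm_j(\omega,t):=\lim_{h\downarrow0}G_j(\omega\pm h{\bf e}_j,t)$. For $0<h\le c_j$ and $\omega'\in B_3$, inequality \eqref{monoG} also gives
$$
G_j(\omega',t)\le G_j(\omega+h{\bf e}_j,t)+C\|\omega-\omega'\|_{\ell^1}/h .
$$
Hence $G^+_j$ is upper semicontinuous in $\omega$, and similarly $G^-_j$ is lower semicontinuous. Both are Lipschitz in $t$, so they are Borel functions. By Fubini's theorem, almost surely $G_j^+=G_j^-$ for all $j$ and $t$. By \eqref{mono}, the integral defining $G_j$ lies between $G^-_j$ and $G^+_j$ for \emph{every} evolution with force $f_\omega$. This proves almost sure uniqueness.

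\smallskip\noindent\emph{Step 3: the error estimates.}
Let $\omega\in B_1$ and $\hat G_j(t):=\int_0^ts\,\dual{\psi_j}{\dot{\hat v}(s)}\,ds$. We integrate \eqref{comp2} for the interpolated discrete solution with parameter $\omega$ and the exact solution with parameter $\omega\pm h{\bf e}_j$, where $0<h\le c_j$. The interpolation errors in $w$ and $\LL$ are $O(\tau_k)$, and all rates are bounded. By Step~1 we get
$$
\pm h\big(\hat G_j(t)-G_j(\omega\pm h{\bf e}_j,t)\big)\le C\tau_kt .
$$
Therefore $D_j(t):=\hat G_j(t)-G_j(\omega,t)$ satisfies
$$
|D_j(t)|\le G^+_j(\omega+h{\bf e}_j,t)-G^-_j(\omega-h{\bf e}_j,t)+C\tau_kt/h .
$$
Integrating first in $\omega_j$, we see that the right-hand side has expectation at most $C(ht^2/c_j+\tau_kt/h)$. If $t\ge\tau_k/c_j$ we take $h=(\tau_kc_j/t)^{1/2}$. Otherwise we use $|D_j(t)|\le Ct^2$. In both cases $|D_j(t)|$ is bounded by a Borel function of $(\omega,t)$ with expectation at most $Ct^{3/2}(\tau_k/c_j)^{1/2}$. An integration by parts gives
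$$
\dual{\psi_j}{\hat v(t)-v(t)}=\frac{D_j(t)}t+\int_0^t\frac{D_j(s)}{s^2}\,ds .
$$
Since $u_k-u$ and $\hat v-v$ differ by $O(\tau_k)$ in $BD(\Om)$, this proves \eqref{rate1}.

Extend $z:=u_k(t)-u(t)$ by zero, so that $z$ is bounded in $BD(\Rn)$. Let $\phi_r$, $0<r\le1$, be a standard radial mollifier. Convolution with $\phi_r$ preserves rigid motions. The Poincar\'e-Korn inequality \cite{Tem}, on cubes of size comparable to $r$, thus gives $\|z-\phi_r*z\|_1\le Cr$. Expanding $\phi_r*z$ in Fourier series and using \eqref{rate1}, we get
$$
\EE\|z\|_1\le Cr+C\sum_j|\hat\phi_1(r\xi_j)|(\tau_k/c_j)^{1/2}\le Cr+C(\tau_k/\e)^{1/2}r^{-n-m/2}.
$$
If $\tau_k\le\e$, the choice $r=(\tau_k/\e)^{1/(2n+m+2)}$ yields \eqref{rate2}. Otherwise \eqref{rate2} follows from the boundedness of $z$.
\end{proof}

\section{Uniqueness under boundary vibrations}

\subsection{The vibrated problem}
Let $N_1,\dots,N_d$ be an orthonormal basis of $\MD$. For $1\le i\le d$ and $l=1,2$, the affine stress
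$$
S_{il}(x):=x_lN_i-(N_ix)_l\,I
$$
is divergence free and has deviator $x_lN_i$. Let $\mathcal S$ be the $3d$-dimensional space spanned by the $N_i$ and the $S_{il}$, with the norm of $L^\infty(\Om)$. Every affine symmetric matrix field is the symmetric gradient of a quadratic polynomial. We can therefore fix a linear map $S\mapsto z[S]$ from $\mathcal S$ to $H^1(\Rn;\Rn)$ such that $\C Ez[S]=S$ on $\Om$.

A \emph{vibration} is a continuous function $\beta\colon[0,T]\to\mathcal S$ with $\beta(0)=0$. The data $\D+\beta$ are obtained from $\D$ by replacing
$$
w,\ g,\ \varrho\qquad\text{with}\qquad w+z[\beta],\ g+\beta\nu,\ \varrho+\beta .
$$
The body force and the initial state do not change. If $\|\beta(t)\|_\infty\le\alpha/2$, the safe-load inequality holds with constant $\alpha/2$.

Let $(i_j,l_j)_{j\ge1}$ run through all pairs $(i,l)$ with period $2d$. We set
$$
M:=24n+1,\qquad a_j:=2^{-M^j},\qquad\lambda_j:=a_j^{-M}=1/a_{j+1},
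$$
\begin{equation}\label{beta}
\beta_*(t):=t\sum_{j=1}^\infty a_j\big(\cos(\lambda_jt)\,N_{i_j}+\sin(\lambda_jt)\,S_{i_jl_j}\big).
\end{equation}
This vibration depends only on $n$, and is H\"older continuous with exponent $1/M$.

For Lipschitz data we write $\D_k\to\D$ if the following conditions hold:
\begin{itemize}
\item the Lipschitz constants are bounded and $\alpha$ is independent of $k$;
\item $w_k\to w$ in $W^{1,1}(0,T;H^1)$ and $\varrho_k\to\varrho$ in $W^{1,1}(0,T;L^2)$;
\item $(\varrho_k)_D\to\varrho_D$ in $L^\infty$ uniformly in $t$, and the initial states converge in norm.
\end{itemize}

\begin{theorem}\label{t:vib}
Let $\D$ be any Lipschitz data, and let $\e>0$ satisfy $\e\sup_t\|\beta_*(t)\|_\infty<\alpha/2$. Then there is a unique function $t\mapsto(u(t),e(t),p(t))$ with the following property.

Let $\D_k\to\D$, let $\beta_k$ be absolutely continuous vibrations converging uniformly to $\e\beta_*$, let $\delta_k\to0$, and let $(u_k,e_k,p_k)$ be any $\delta_k$-evolution for $\D_k+\beta_k$. Then
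\begin{equation}\label{convvib}
\sup_{t\in[0,T]}\big\{\|u_k(t)-u(t)\|_1+\|e_k(t)-e(t)\|_2\big\}\to0,
\end{equation}
and $p_k(t)\wto p(t)$ weakly$^*$ for every $t$.
\end{theorem}

We call $(u,e,p)$ the evolution for $\D+\e\beta_*$. By a diagonal argument, it depends continuously on $\D$ in the sense of \eqref{convvib}.

\begin{corollary}\label{c:vib}
The whole sequence of incremental solutions for $\D+\e\beta_*$ converges to $(u,e,p)$ in the same sense, for every choice of the subdivisions and of the minimizers.
\end{corollary}

\subsection{A compactness lemma}
For a scalar measure $\mu$ on $\Om\cup\Ga_0$, let $\|\mu\|_*$ be the supremum of $\dual\mu\chi$ over all $\chi\in C^1(\ol\Om)$ which vanish on $\ol\Ga_1$ and satisfy $\|\chi\|_{C^1}\le1$. For $q\in M_b(\Om\cup\Ga_0;\MD)$ we define
$$
\mathcal R_{il}(q):=\min_{\vartheta\in\R}\|(x_l\cos\vartheta-\sin\vartheta)\,N_i:q\|_* .
$$

\begin{lemma}\label{l:ehr}
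For every $\theta>0$ there is a constant $C_\theta$ such that
$$
\|v\|_1\le\theta\|q\|_1+C_\theta\Big(\|\eta\|_2+\sum_{i,l}\mathcal R_{il}(q)\Big)\qquad\text{for every }(v,\eta,q)\in A(0).
$$
\end{lemma}

\begin{proof}
If not, by homogeneity there are $(v_k,\eta_k,q_k)\in A(0)$ with $\|v_k\|_1=1$, $\|q_k\|_1\le1/\theta$, $\|\eta_k\|_2\to0$, and $\mathcal R_{il}(q_k)\to0$. We use \eqref{korn} and the compact embedding of $BD(\Om)$ in $L^1$. A subsequence converges to some $(v,0,q)\in A(0)$ with $\|v\|_1=1$, and the minimizing angles converge to some $\vartheta_{il}$. In the limit,
$$
(x_l\cos\vartheta_{il}-\sin\vartheta_{il})\,N_i:q=0\qquad\text{on }\Om\cup\Ga_0,\quad l=1,2.
$$
Thus $N_i:q$ is concentrated on an affine subspace of dimension $n-2$. On the other hand, $q$ does not charge $\hn$-null sets. This is clear on $\Ga_0$, and holds in $\Om$ because $q=Ev$ there (see \cite[Section~3]{ACD}). Hence $q=0$. By \eqref{korn} we get $v=0$, a contradiction.
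\end{proof}

\subsection{Estimates for time translations}
In this subsection $\D$ and $\e$ are as in Theorem~\ref{t:vib}, and $\beta$ is an absolutely continuous vibration such that
$$
\|\beta(t)\|_\infty\le\alpha/2,\qquad\|\beta(t)-\e\beta_*(t)\|_\infty\le\delta\le1\qquad\text{for every }t.
$$
Given a $\delta$-evolution for $\D+\beta$, we subtract the vibrated boundary datum and set
\begin{gather*}
v:=u-w-z[\beta],\qquad\eta:=e-Ew-\A\beta,\\
b:=\varrho+\beta,\qquad y:=\sigma-b,\qquad h:=E\dot w-\A\dot\varrho .
\end{gather*}
Then $(v,\eta,p)\in A(0)$, the stress $y$ balances the zero load, and $\dot\eta=\A\dot y-h$, with $h$ bounded in $L^2$. We write $\|y\|_\A^2:=\dual y{\A y}$. By \eqref{parts},
\begin{equation}\label{ident}
\gamma(t,s)-\gamma(t,t)=\dual{b_D(t)-b_D(s)}{\dot p(t)}-\dual{y(t)-y(s)}{\A\dot y(t)-h(t)}.
\end{equation}
The constants below do not depend on $\beta$, $\delta$, or $j$, and they are uniform along a sequence $\D_k\to\D$.

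\begin{lemma}\label{l:shift}
For every $t\in[0,T]$ we have
\begin{gather}
\|y(t)\|_{2n-2}+\|v(t)\|_{BD}+\int_0^T\|\dot p\|_1\,dr\le C,\label{est1}\\
\|v(t)-v(0)\|_1\le C(t+\delta)^{1/2}.\label{est2}
\end{gather}
Let $a:=a_j$, $\lambda:=\lambda_j$, and $\ell:=a/\lambda$. If $2\pi/\lambda\le T/2$ and $\delta\le a^{24n}$, then
\begin{gather}
\|y(t)-y(s)\|_n+\|v(t)-v(s)\|_1\le Ca^3\qquad\text{for }|t-s|\le\ell,\label{est3}\\
\int_s^T\gamma(t,t-s)\,dt\le Ca^3\qquad\text{for }0<s\le3\ell .\label{est4}
\end{gather}
\end{lemma}

In a time $\ell$ the vibration changes by an amount of order $a^2$. The point of \eqref{est3} and \eqref{est4} is that their right-hand sides are of smaller order.

\begin{proof}
\emph{Step 1: energy estimates.} By \eqref{safe} and \eqref{parts},
$$
\tfrac\alpha2\|\dot p\|_1\le\HH(\dot p)-\dual{b_D}{\dot p}=\gamma(t,t)-\tfrac12\tfrac d{dt}\|y\|^2_\A+\dual yh .
$$
Integration shows that $\|y\|_2$ and $\int_0^T\|\dot p\|_1\,dr$ are bounded. Together with \eqref{korn} and \eqref{Lr}, this proves \eqref{est1}. It also gives, for $s<t$,
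\begin{equation}\label{e:p}
\int_s^t\|\dot p\|_1\,dr+\|v(t)-v(s)\|_{BD}\le C\big(\|y(t)-y(s)\|_2+t-s+\delta\big).
\end{equation}
Next we integrate \eqref{ident} for fixed $s$ and use $\gamma\ge0$:
\begin{equation}\label{e:y}
\|y(t)-y(s)\|_2^2\le C\int_s^t\big\{\|b_D(r)-b_D(s)\|_\infty\|\dot p(r)\|_1+\gamma(r,r)+1\big\}\,dr .
\end{equation}
Because of the factor $t$ in \eqref{beta}, we have $\|b_D(r)-b_D(0)\|_\infty\le C(r+\delta)$. Writing $\Delta_sy(t):=y(t+s)-y(t)$, we deduce from \eqref{e:y} and Fubini's theorem that
\begin{equation}\label{e:y2}
\|y(s)-y(0)\|^2_2\le C(s+\delta),\qquad\int_0^{T-s}\|\Delta_sy\|_2^2\,dt\le Cs .
\end{equation}
The first of these inequalities and \eqref{e:p} give \eqref{est2}.

\smallskip\noindent\emph{Step 2: comparison with a translate.}
Put $P:=2\pi/\lambda$ and $\kappa:=a^{M-1}=a^{24n}$, so that $3\ell\le P\le C\kappa$. We add the identities \eqref{ident} for the pairs $(r+s,r)$ and $(r,r+s)$, and integrate in $r$. By \eqref{e:y2}, the term containing $h$ is at most $C\sqrt s$. For $0<s\le P$ and $t\le T-s$ we obtain
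\begin{multline}\label{e:shift}
\tfrac12\|\Delta_sy(t)\|_\A^2+\int_0^t\{\gamma(r+s,r)+\gamma(r,r+s)\}\,dr\\
\le\int_0^t\dual{\Delta_sb_D}{\Delta_s\dot p}\,dr+C\kappa^{1/2}.
\end{multline}

The sum of the terms of \eqref{beta} with index less than $j$ has Lipschitz constant at most $C\lambda_{j-1}=C/a$. The sum of those with index greater than $j$ is bounded by $Ca^M$. Therefore, if $|t'-t|\le P$,
\begin{equation}\label{e:b}
\big\|b_D(t')-b_D(t)-\e ta\,\big(Z(\lambda t')-Z(\lambda t)\big)\big\|_\infty\le C\kappa,
\end{equation}
where $Z(\vartheta):=(\cos\vartheta+x_{l_j}\sin\vartheta)N_{i_j}$.

\smallskip\noindent\emph{Step 3: translation by one period.}
By \eqref{e:b} we have $\|\Delta_Pb_D\|_\infty\le C\kappa$. Hence \eqref{e:shift} and \eqref{est1} give $\|\Delta_Py(t)\|_2\le C\kappa^{1/4}$. By \eqref{e:p},
\begin{equation}\label{e:period}
\int_t^{t+P}\|\dot p\|_1\,dr\le C\kappa^{1/4}\qquad\text{for }0\le t\le T-P .
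\end{equation}
Now \eqref{e:y} yields $\|y(t)-y(s)\|_2\le C\kappa^{1/8}=Ca^{3n}$ for $|t-s|\le P$. Estimate \eqref{est3} follows from \eqref{e:p}, \eqref{est1}, and the interpolation inequality $\|\cdot\|_n\le\|\cdot\|_2^{1/n}\|\cdot\|_{2n-2}^{1-1/n}$.

\smallskip\noindent\emph{Step 4: translation by a fraction of the period.}
Let $s\le3\ell$ and take $t=T-s$ in \eqref{e:shift}. After a change of variables, the integral on the right-hand side becomes
$$
-\int_s^{T-s}\dual{b_D(r+s)-2b_D(r)+b_D(r-s)}{\dot p(r)}\,dr,
$$
plus two integrals over $[0,s]$ and $[T-s,T]$. By \eqref{e:period}, these two are bounded by $C\kappa^{1/4}\le Ca^3$. By \eqref{e:b}, the second difference of $b_D$ is bounded in $L^\infty$ by $C(a\lambda^2s^2+\kappa)\le Ca^3$. In view of \eqref{est1}, this proves \eqref{est4}.
\end{proof}

\subsection{Proof of the uniqueness theorem}

\begin{proof}[Proof of Theorem~\ref{t:vib}]
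Sequences as in the statement exist: truncate the series \eqref{beta} and apply Theorem~\ref{t:DDM}. We show that for any such sequence $u_k$ and $e_k$ are Cauchy sequences in $C([0,T];L^1)$ and $C([0,T];L^2)$. This is enough. Indeed, $p_k(t)$ is bounded by \eqref{est1}, and its weak$^*$ limit is determined by $u(t)$, $e(t)$, and the boundary datum. By interlacing two sequences we see that the limit does not depend on the sequence.

Increasing $\delta_k$, we may assume $\sup_t\|\beta_k-\e\beta_*\|_\infty\le\delta_k$. We consider two terms of the sequence, labelled $1$ and $2$. We denote by $o(1)$ any quantity which tends to zero, uniformly in the time variables, as both indices tend to infinity and all other parameters are fixed.

\smallskip\noindent\emph{Step 1: the stresses.} By \eqref{comp1} and \eqref{parts},
$$
\tfrac12\tfrac d{dt}\|y_1-y_2\|_\A^2\le\dual{(b_1-b_2)_D}{\dot p_1-\dot p_2}+\dual{y_1-y_2}{h_1-h_2}+\gamma_1(t,t)+\gamma_2(t,t).
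$$
Using \eqref{est1} and interpolation, we get
\begin{equation}\label{e:stress}
\|y_1-y_2\|_n+\|\eta_1-\eta_2\|_2+\|e_1-e_2\|_2=o(1).
\end{equation}

\smallskip\noindent\emph{Step 2: approximate orthogonality.}
Fix $t_0\in(0,T)$ and an integer $J$ with $2\pi/\lambda_J\le t_0/2$. Divide $[t_0,T]$ into finitely many intervals $I$ of length at most $a_{J+2d}/\lambda_{J+2d}$. Let $t_I$ be the left endpoint of $I$, and let $\phi(I)$ denote the increment of a function $\phi$ over $I$. We set
$$
(v_I,\eta_I,q_I):=(v_1-v_2,\eta_1-\eta_2,p_1-p_2)(I)\in A(0),\qquad m_I:=\int_I(\|\dot p_1\|_1+\|\dot p_2\|_1)\,dt .
$$
Then $\|q_I\|_1\le m_I$ and $\sum_Im_I\le C$. We claim that
\begin{equation}\label{claim}
\sum_I\mathcal R_{i_jl_j}(q_I)\le\frac{Ca_j}{\e t_0}+o(1)\qquad\text{for }J\le j<J+2d .
\end{equation}

Fix such a $j$ and use the notation of Lemma~\ref{l:shift}, whose hypotheses hold for large indices. Let $s\in[t_I-2\ell,t_I-\ell]$ and $s':=s+\ell$. Let $\chi$ be as in the definition of $\|\cdot\|_*$.

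For each of the two evolutions, $[(\sigma_D(s')-\sigma_D(s)):\dot p(t)]$ is the difference of two nonnegative measures, with masses $\gamma(t,s)$ and $\gamma(t,s')$. Hence
\begin{equation}\label{e:two}
|\dual{[(\sigma_D(s')-\sigma_D(s)):\dot p(t)]}\chi|\le\gamma(t,s)+\gamma(t,s').
\end{equation}
We split $\sigma=b+y$. By \eqref{e:b}, Taylor's formula, and $\lambda\ell=a$,
$$
\|b_D(s')-b_D(s)-\e t_Ia^2Z'(\lambda t_I)\|_\infty\le Ca^3 .
$$
To the part containing $y$ we apply \eqref{parts} with zero load. Integrating \eqref{e:two} over $I$, we get for each evolution
\begin{multline}\label{e:each}
\big|\e t_Ia^2\dual{Z'(\lambda t_I):p(I)}\chi-\dual{y(s')-y(s)}{\chi\eta(I)+v(I)\odot\nabla\chi}\big|\\
\le\int_I\{\gamma(t,s)+\gamma(t,s')\}\,dt+Ca^3m_I .
\end{multline}

We now subtract the expressions for the two evolutions. By \eqref{e:stress} and \eqref{est1} the elastic contributions cancel up to $o(1)$, and the difference of the terms containing $y$ is
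$$
\dual{y_1(s')-y_1(s)}{v_I\odot\nabla\chi}+o(1).
$$
By \eqref{korn} and \eqref{e:stress}, $\|v_I\|_{n/(n-1)}\le Cm_I+o(1)$. By \eqref{est3}, the last displayed quantity is then at most $Ca^3m_I+o(1)$ in absolute value, uniformly in $\chi$. Recall that $Z'(\vartheta)=(x_{l_j}\cos\vartheta-\sin\vartheta)N_{i_j}$. Taking the supremum over $\chi$, we deduce from \eqref{e:each} that
$$
\e t_0a^2\,\mathcal R_{i_jl_j}(q_I)\le\int_I\{\bar\gamma(t,s)+\bar\gamma(t,s')\}\,dt+Ca^3m_I+o(1),
$$
where $\bar\gamma:=\gamma_1+\gamma_2$. We average over $s$ and sum over $I$. By \eqref{est4}, the integral terms contribute at most
$$
\frac1\ell\int_0^{3\ell}\int_{t_0}^T\bar\gamma(t,t-r)\,dt\,dr\le Ca^3 .
$$
This proves \eqref{claim}.

\smallskip\noindent\emph{Step 3: the displacements.}
The indices $j$ in \eqref{claim} exhaust all pairs $(i,l)$. Since $\|\eta_I\|_2=o(1)$, Lemma~\ref{l:ehr} gives
$$
\sum_I\|v_I\|_1\le C\theta+C\,C_\theta\frac{a_J}{\e t_0}+o(1)
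$$
for every $\theta>0$. On $[0,t_0]$ we use \eqref{est2} and the convergence of the initial states. Within each interval $I$ we use \eqref{est3}. Altogether,
$$
\sup_{t\in[0,T]}\|v_1(t)-v_2(t)\|_1\le C\big(\sqrt{t_0}+\theta+a_J^3\big)+C\,C_\theta\frac{a_J}{\e t_0}+o(1).
$$
We let first the two indices tend to infinity, then $J\to\infty$, and finally $\theta,t_0\to0$. It follows that $v_k$, and hence $u_k$, is a Cauchy sequence in $C([0,T];L^1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:vib}]
The incremental problems involve only the values of the data at the points $t^i_k$. Let $\D_k$ and $\beta_k$ be the piecewise affine interpolations of $\D$ and $\e\beta_*$. Then $\D_k\to\D$ and $\beta_k\to\e\beta_*$ uniformly. By \eqref{safe}, \eqref{dflow}, and \eqref{parts},
$$
\tfrac\alpha2\|\Delta p\|_1\le-\dual{y^i}{\Delta\eta}\le\tfrac12\|y^{i-1}\|_\A^2-\tfrac12\|y^i\|^2_\A+C\|y^i\|_2\,\Delta t .
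$$
Summing over $i$, we see that $\max_i\|y^i\|_2$ and $\sum_i\|\Delta p\|_1$ are bounded. Moreover
$$
\dual{\Delta\sigma_D}{\Delta p}=\dual{\Delta b_D}{\Delta p}-\dual{\Delta y}{\Delta\eta}\le\|\Delta b_D\|_\infty\|\Delta p\|_1+C(\Delta t)^2 .
$$
By Lemma~\ref{l:discr}, the piecewise affine interpolations of the discrete solutions are $\delta_k$-evolutions for $\D_k+\beta_k$, with $\delta_k\le C\max_i\|\Delta b_D\|_\infty+C\tau_k\to0$. Theorem~\ref{t:vib} applies to them. Since $u$ and $e$ are continuous with values in $L^1$ and $L^2$, the piecewise constant interpolations have the same limit.
\end{proof}

\begin{remark}\label{r:vertex}
The vibration $\e\beta_*$ cannot be replaced by one with small Lipschitz constant. Let $\Om$ be the unit ball, $\Ga_0=\partial\Om$, and $f=0$. Let $K$ have a vertex $\xi_0$, and let $N$ be an interior point of $N_K(\xi_0)$ in $\MD$. Take $w(t,x)=tNx$ on $\ol\Om$, $u_0=0$, and $e_0=-p_0=\A\xi_0$.

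If $\beta$ is a Lipschitz vibration, then $\div z[\beta(t)]=2c(t)\cdot x$ on $\Om$, where $c(t)\in\Rn$ depends linearly on $\beta(t)$. Given a divergence free $\phi\in C^\infty_c(\Om;\Rn)$, set
$$
u:=w+z[\beta]+(1-|x|^2)\,c(t)+t\phi,\qquad e:=e_0,\qquad p:=Eu-e_0 .
$$
Then $\div u=0$ and $\sigma=\xi_0$. If $\|\phi\|_{C^1}$ and the Lipschitz constant of $\beta$ are small, we have $\dot p\in N_K(\xi_0)$. All these functions are therefore quasistatic evolutions for $\D+\beta$. The case $\beta=0$ shows that the set $\mathcal N$ of Theorem~\ref{t:codim} can be nonempty.
\end{remark}

\section{Appendix}

An operator $\mathcal M$ from a Banach space $X$ to the subsets of $X^*$ is \emph{monotone} if $\dual{\xi-\xi'}{x-x'}\ge0$ whenever $\xi\in\mathcal M(x)$ and $\xi'\in\mathcal M(x')$. Empty values are allowed. The following lemma is essentially known (see \cite{Zaj} and \cite{AA}). We prove it in the form used above.

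\begin{lemma}\label{l:mono}
Let $X$ be separable, let $\mathcal M$ be monotone with convex values, and let $m\ge1$. Then the set $\{x:\dim\mathcal M(x)\ge m\}$ is covered by countably many Lipschitz surfaces of codimension $m$. The corresponding spaces $Z$ can be chosen in any given dense subspace of $X$.
\end{lemma}

\begin{proof}
Fix a countable dense set in the given subspace, and let $\dim\mathcal M(x)\ge m$. There is an $m$-dimensional space $Z$, spanned by elements of the countable set, such that the restrictions to $Z$ of the elements of $\mathcal M(x)$ contain a nondegenerate simplex of $Z^*$. By convexity there are a closed ball $\ol B(\zeta_0,r)\subset Z^*$ and an integer $L$ such that every point of the ball is the restriction of some $\xi\in\mathcal M(x)$ with $\|\xi\|\le L$. We can take $r>0$ rational and $\zeta_0$ in a fixed countable dense subset of $Z^*$. Thus only countably many quadruples $(Z,\zeta_0,r,L)$ occur.

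Fix a quadruple and a closed complement $Y$ of $Z$. Let $x$ and $x'$ both correspond to this quadruple, and write $x-x'=y+z$ with $y\in Y$ and $z\in Z$. Choose $\zeta\in Z^*$ of norm one with $\dual\zeta z=\|z\|$. Take $\xi\in\mathcal M(x)$ and $\xi'\in\mathcal M(x')$, of norm at most $L$, whose restrictions are $\zeta_0-r\zeta$ and $\zeta_0$. Then
$$
0\le\dual{\xi-\xi'}{y+z}\le2L\|y\|-r\|z\| .
$$
Hence the points corresponding to the quadruple form the graph of a Lipschitz function from a subset of $Y$ to $Z$. Since $Z$ is finite dimensional, this function has a Lipschitz extension to $Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} Alberti G., Ambrosio L.: A geometrical approach to monotone functions in $\Rn$. {\it Math. Z.} {\bf 230} (1999), 259--316.

\bibitem{ACD} Ambrosio L., Coscia A., Dal Maso G.: Fine properties of functions with bounded deformation. {\it Arch. Rational Mech. Anal.} {\bf 139} (1997), 201--238.

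\bibitem{BF1} Babadjian J.-F., Francfort G.A.: Continuity equation and characteristic flow for scalar Hencky plasticity. arXiv:2005.07612.

\bibitem{BF2} Babadjian J.-F., Francfort G.A.: Uniqueness, regularity and characteristic flow for a non strictly convex singular variational problem. arXiv:2312.01849.

\bibitem{BGM} Babadjian J.-F., Giacomini A., Mora M.G.: Spatial regularity for general yield criteria in dynamic and quasi-static perfect plasticity. arXiv:2411.02167.

\bibitem{CG} Catellier R., Gubinelli M.: Averaging along irregular curves and regularisation of ODEs. {\it Stochastic Process. Appl.} {\bf 126} (2016), 2323--2366.

\bibitem{DDM} Dal Maso G., DeSimone A., Mora M.G.: Quasistatic evolution problems for linearly elastic - perfectly plastic materials. {\it Arch. Ration. Mech. Anal.} {\bf 180} (2006), 237--291.

\bibitem{Dem} Demyanov A.: Regularity of stresses in Prandtl-Reuss perfect plasticity. {\it Calc. Var. Partial Differential Equations} {\bf 34} (2009), 23--72.

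\bibitem{FG} Francfort G.A., Giacomini A.: Small-strain heterogeneous elastoplasticity revisited. {\it Comm. Pure Appl. Math.} {\bf 65} (2012), 1185--1241.

\bibitem{FGM2} Francfort G.A., Giacomini A., Marigo J.-J.: A case study for uniqueness of elasto-plastic evolutions: the bi-axial test. {\it J. Math. Pures Appl.} {\bf 105} (2016), 198--227.

\bibitem{FGM3} Francfort G.A., Giacomini A., Marigo J.-J.: The elasto-plastic exquisite corpse: a Suquet legacy. {\it J. Mech. Phys. Solids} {\bf 97} (2016), 125--139.

\bibitem{KT} Kohn R.V., Temam R.: Dual spaces of stresses and strains, with applications to Hencky plasticity. {\it Appl. Math. Optim.} {\bf 10} (1983), 1--35.

\bibitem{KP} Krasnosel'ski\u\i\ M.A., Pokrovski\u\i\ A.V.: {\it Systems with hysteresis.} Springer, Berlin, 1989.

\bibitem{Man} Ma\~n\'e R.: Generic properties and problems of minimizing measures of Lagrangian systems. {\it Nonlinearity} {\bf 9} (1996), 273--310.

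\bibitem{RW} Reiman M.I., Williams R.J.: A boundary property of semimartingale reflecting Brownian motions. {\it Probab. Theory Related Fields} {\bf 77} (1988), 87--97.

\bibitem{Sol} Solombrino F.: Quasistatic evolution problems for nonhomogeneous elastic plastic materials. {\it J. Convex Anal.} {\bf 16} (2009), 89--119.

\bibitem{Suq} Suquet P.: Sur les \'equations de la plasticit\'e: existence et r\'egularit\'e des solutions. {\it J. M\'ecanique} {\bf 20} (1981), 3--39.

\bibitem{Tem} Temam R.: {\it Mathematical problems in plasticity.} Gauthier-Villars, Paris, 1985.

\bibitem{Zaj} Zaj\'{\i}\v cek L.: On the points of multiplicity of monotone operators. {\it Comment. Math. Univ. Carolin.} {\bf 19} (1978), 179--189.

\bibitem{ZS} Zames G., Shneydor N.A.: Dither in nonlinear systems. {\it IEEE Trans. Automat. Control} {\bf 21} (1976), 660--667.

\end{thebibliography}
\end{document}
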